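\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ing}{\square}
\newcommand{\D}{\triangle}
\newcommand{\ket}[1]{|#1\rangle}

\title{Entropy vectors can tell quantum from classical causes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a causal structure with ten observed variables and one hidden common
cause, together with a linear inequality in the observed Shannon entropies.
The inequality holds whenever the hidden cause is classical, and it fails by one
bit for measurements on a three-qubit GHZ state. No post-selection is involved.
This answers a question of Weilenmann and Colbeck. The same construction gives an
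acyclic network of noiseless classical links whose capacity region for
independent messages is strictly enlarged by shared entanglement. In both cases
the obstruction to a classical model is a conditional Ingleton inequality.
\end{abstract}

\maketitle

\section{Summary}

Is there a causal structure in which the entropy vector of the observed variables
can prove that a hidden cause is not classical? Weilenmann and Colbeck
\cite{WC16} showed that the bipartite Bell scenario and all other line-like
structures do not have this property, and they left the general question open;
see also their survey \cite{WC17}. We show that the answer is yes.

Our causal structure $\cG$ has three observed roots $X,Y,K$, one hidden root
$\Lambda$, and seven further observed nodes. Their parents are listed in the
following table, along with a distribution $P_k$ for each integer $k\ge2$.
Let $G=\Z_{2^k}\times\Z_2^{k-1}$ and let $\pi\colon G\to G/2G\cong\Z_2^k$ be
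reduction modulo~$2$. Under $P_k$, the variables $X,Y\in\Z_{2^k}$, $K\in G$ and two
auxiliary strings $a,b\in\Z_2^{k-1}$ are independent and uniform.
\[
\begin{array}{c|ccccccc}
\text{node} & A & B & L & M & N & U & C\\ \hline
\text{parents} & X,\Lambda & Y,\Lambda & K,A & L,B & M,A & L,N & U,\Lambda\\
\text{value} & (X,a) & (Y,b) & K+A & L+B & M-A & \pi(L-N) & A+B
\end{array}
\]
The only entry which is not evidently computable at its node is the last one.
Node $C$ receives $\pi(A+B)$ and has to output $A+B$.

The same graph defines a communication network $\cN_k$. Delete $\Lambda$, regard
$X,Y,K$ as independent messages and add a node $J$ with parent $X$. Per use of the
network, each of $A,B,C,L,M,N$ emits $2k-1$ bits, $U$ emits $k$ bits and $J$ emits
one bit. There are five receivers:
\[
\begin{array}{c|ccccc}
\text{receives} & C,M & B,N & K,L,M & K,M,N & C,J,L,N\\ \hline
\text{demands} & K & K & X,Y & X,Y & X,Y
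\end{array}
\]
With entropies measured in bits, our results are as follows.

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item[(i)] Every classical model of $\cG$, with observed alphabets of any finite
size, satisfies
\begin{equation}\label{eq:main}
\begin{aligned}
2H(X)+2H(Y)+5H(K)\le{}& 2H(L)+2H(M)+H(N)+3H(U)\\
&+3H(K|CM)+2H(K|BN)+H(XY|CLN)\\
&+4H(XY|KLM)+H(XY|KMN).
\end{aligned}
\end{equation}
\item[(ii)] The distribution $P_k$ has a quantum model in which $\Lambda$ consists
of $k-1$ three-qubit GHZ states, and it violates \eqref{eq:main} by $k-1$ bits. In
particular, its entropy vector is outside the closed convex cone generated by the
entropy vectors of the classical models of~$\cG$.
\item[(iii)] If the nodes $A,B,C$ of $\cN_k$ share entanglement, the rates
$(r_X,r_Y,r_K)=(k,k,2k-1)$ are achievable with zero error. Classical codes, with
shared randomness and vanishing error allowed, satisfy
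\[
2r_X+2r_Y+5r_K\le 13k-4 .
\]
Hence they achieve at most the fraction $(13k-4)/(14k-5)$ of this rate triple.
\end{enumerate}
\end{theorem*}

The fraction in (iii) is $22/23$ for $k=2$ and tends to $13/14$.
Section~\ref{sec:background} gives the definitions, reviews earlier work and
states the two known information inequalities that we use.
Section~\ref{sec:construction} shows that $P_k$ has a quantum model and that no
classical model has its entropy vector. Section~\ref{sec:lifting} turns this
obstruction into the inequality \eqref{eq:main} and derives the capacity bound.
Noise, bipartite entanglement and open problems are discussed in
Section~\ref{sec:remarks}. No step requires a computer.

\section{On entropic constraints for hidden causes}\label{sec:background}

\subsection{Causal structures and their entropy vectors}

A \emph{causal structure} is a directed acyclic graph whose nodes are marked as
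observed or hidden. In a \emph{classical model}, every node is a random variable.
Each node other than a root is a function of its parents and of a private noise
variable, and all roots and noise variables are mutually independent. Observed
variables take finitely many values. Hidden variables and noise are unrestricted.

Quantum models of general causal structures are defined in \cite{HLP,CMG}. For
$\cG$ we need only the following case. The node $\Lambda$ is a state of three
finite-dimensional quantum systems, one for each of $A,B,C$. Each of these three
variables is the outcome of a measurement on its system, chosen according to the
value of its observed parent. All other nodes are as in a classical model.

The \emph{entropy vector} of a model lists the Shannon entropies $H(S)$ of all
sets $S$ of observed variables. Linear constraints on this vector are useful
because they do not depend on the sizes of the alphabets. Chaves, Majenz and Gross
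\cite{CMG} showed how to derive such constraints for quantum models. Their method
sometimes yields fewer inequalities than its classical counterpart, and
Weilenmann and Colbeck \cite{WC18} found further classical constraints by applying
non-Shannon inequalities to hidden variables. These are differences between outer
bounds. A separation requires a quantum model which violates a classical
constraint, and we know of no earlier example.

Two related kinds of violation are known. The entropic Bell inequalities of
Braunstein and Caves \cite{BC} are violated by quantum systems, but they involve
entropies conditioned on particular values of the measurement settings. This is
called post-selection, and such entropies are not functions of the entropy vector.
Recently, Sun \cite{Sun} and Fanizza \cite{Fanizza} gave quantum states whose von
Neumann entropies violate classical information inequalities. In our setting all
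entropies are those of classical variables, so every information inequality holds
for them. What fails is a consequence of the causal structure.

\subsection{Noiseless networks}

A classical code of block length $n$ and rates $(r_X,r_Y,r_K)$ for $\cN_k$ has
independent uniform messages, taking $\lceil2^{nr_X}\rceil$,
$\lceil2^{nr_Y}\rceil$ and $\lceil2^{nr_K}\rceil$ values. A node which emits $c$
bits per use computes a string of $nc$ bits from its inputs and sends this string
to all its recipients. All nodes and receivers may use common randomness which is
independent of the messages. A rate triple is \emph{achievable} if the
probability that some receiver errs can be made to vanish as $n\to\infty$. To
obtain a network with point-to-point links only, let each node send its string
over one link of capacity $c$ to a relay which forwards it. This does not change
the achievable rates.

Entanglement is known to enlarge the capacity regions of certain noisy
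interference and multiple access channels \cite{QS,LALS}. It also reduces the
communication needed to compute certain functions \cite{BDHT}. In these results a
nonlocal game is built into the channel or into the function. A noiseless network
prescribes only capacities and demands for whole messages, so a classical code is
free to choose its alphabets and operations. Entanglement assistance in such
networks was studied by Leung, Oppenheim and Winter \cite{LOW}. To our knowledge,
part (iii) of the theorem is the first example in which it raises the capacity of
noiseless classical links for independent classical messages.

\subsection{Conditional Ingleton inequalities}

For a set function $h$ on four variables $K,L,M,N$, write $h(S|T)=h(ST)-h(T)$ and
$\D(i,j|S)=h(i|S)-h(i|jS)$. The \emph{Ingleton expression} is
\begin{align*}
\Ing={}& h(KL)+h(LM)+h(MN)+h(KN)+h(KM)\\
&-h(LN)-h(K)-h(M)-h(KLM)-h(KMN).
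\end{align*}
It can be negative on entropy vectors, but certain conditional independence (CI)
assumptions prevent this. Such implications were the main tool in the
classification of CI structures on four variables \cite{Matus,Studeny}, and Boege
\cite{Boege} proved that the known list of ten is complete. We use the one
numbered (2.3) in \cite{Boege}: every entropy vector satisfies
\begin{equation}\label{eq:cond}
\D(K,L|M)=\D(L,M|K)=0\quad\Longrightarrow\quad\Ing\ge0 .
\end{equation}
We also use the inequality of Zhang and Yeung \cite{ZY}: every entropy vector
satisfies
\begin{equation}\label{eq:ZY}
\Ing+\Sigma\ge0,\qquad\text{where}\quad
\Sigma=\D(K,L|M)+\D(L,M|K)+\D(K,M|L).
\end{equation}

Our argument resembles that of \cite{Boege}. There, $\Ing$ is rewritten in a form, called a
\emph{mask}, which is adapted to a given CI model and yields a simple non-Ingleton
\emph{score}. An exact distribution with sparse support and positive score is then
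found in the model. Finally one asks whether CI assumptions can be replaced by
Lagrange multipliers. We apply similar steps to the entropy vector conditioned on
the hidden cause. The difference is that our CI model is one in which the Ingleton
inequality is true. A positive score therefore shows that the classical hidden
cause does not exist.

\section{Construction of the distribution}\label{sec:construction}

\subsection{The hidden entropy vector}

Fix a classical model of $\cG$, and let $\Omega$ consist of $\Lambda$ and all the
private noise variables. Then $X,Y,K,\Omega$ are independent. Once $\Omega$ is
fixed, each observed node other than $X,Y,K$ is a function of its observed
parents. Define the \emph{hidden entropy vector} by
\[
h(S)=H(S\,|\,\Omega).
\]
It is an average of entropy vectors, so it satisfies \eqref{eq:ZY}. It also
satisfies \eqref{eq:cond}, because a non-negative quantity whose average is zero
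vanishes almost surely. Although $h$ cannot be observed, it is constrained by the
observed entropies.

\begin{lemma}\label{lem:hidden}
Put $s=H(X)+H(Y)+H(K)$. Then $h(V)\le H(V)$ for every observed $V$, and
\begin{align*}
h(L|K)&\le H(X), & h(KLM)&\ge s-H(XY|KLM),\\
h(N|M)&\le H(X), & h(KMN)&\ge s-H(XY|KMN),\\
h(M|L)&\le H(Y), & h(LN)&\ge s-H(XY|CLN)-H(K|BN),\\
h(K|N)&\le H(Y)+H(K|BN), & h(K|M)&\le H(U)+H(K|CM).
\end{align*}
\end{lemma}

\begin{proof}
Conditioning reduces entropy, so $h(S|T)\le H(S|T)$ for all sets $S,T$ of observed
variables. Given $\Omega$, the variable $L$ is a function of $(K,X)$, the variable
$N$ is a function of $(M,X)$, and $M$ is a function of $(L,Y)$. This gives the
first three bounds on the left.

Given $\Omega$, the variable $B$ is a function of $Y$ and $C$ is a function of $U$.
Hence the last row follows from
\[
h(K|N)\le h(B)+h(K|BN),\qquad h(K|M)\le h(C)+h(K|CM).
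\]

Independence of $X,Y,K,\Omega$ gives $h(XYK)=s$. All observed variables are
functions of these four, so $h(S)=s-h(XYK|S)$ for every $S$. This proves the
bounds on $h(KLM)$ and $h(KMN)$. Finally, $C$ is a function of $(L,N)$ given
$\Omega$, and therefore
\[
h(XYK|LN)=h(XYK|CLN)\le h(XY|CLN)+h(K|YN)\le H(XY|CLN)+H(K|BN).\qedhere
\]
\end{proof}

\subsection{Masks and scores}

We rewrite $\Ing$ and $\Sigma$ so that every term is bounded in the right direction
by Lemma~\ref{lem:hidden}. Expanding the definitions verifies the masks
\begin{align*}
\Ing={}& h(L|K)+h(N|M)+h(M|L)+h(K|N)+h(K|M)\\
&+h(L)+h(M)+h(N)-h(LN)-h(KLM)-h(KMN),\\
\Sigma={}& 2h(L|K)+2h(M|L)+2h(K|M)+h(K)+h(L)+h(M)-3h(KLM).
\end{align*}
By the lemma, the hidden entropy vector of every classical model satisfies
\begin{equation}\label{eq:scores}
\Ing\le-\varrho\qquad\text{and}\qquad\Sigma\le\delta,
\end{equation}
where the \emph{score} $\varrho$ and the \emph{CI defect} $\delta$ are the observable
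quantities
\begin{align*}
\varrho={}& H(X)+H(Y)+3H(K)-H(L)-H(M)-H(N)-H(U)\\
&-H(K|CM)-2H(K|BN)-H(XY|CLN)-H(XY|KLM)-H(XY|KMN),\\
\delta={}& H(L)+H(M)+2H(U)-H(X)-H(Y)-2H(K)\\
&+2H(K|CM)+3H(XY|KLM).
\end{align*}
If $\delta=0$, then all three summands of $\Sigma$ vanish, and \eqref{eq:cond}
forces $\varrho\le0$. So a distribution with zero defect and positive score has no
classical model, and neither has any other distribution with the same entropy
vector.

\subsection{A distribution with positive score}

Under $P_k$ the variables $A,B,K$ are independent and uniform on $G$, a group of
order $2^{2k-1}$. The four variables of the Ingleton expression form a
parallelogram:
\[
K,\qquad L=K+A,\qquad M=K+A+B,\qquad N=K+B .
\]
Its diagonals are $M-K=A+B$ and $L-N=A-B$, and both reduce to $U$ modulo~$2$. Thus
\begin{equation}\label{eq:values1}
H(X)=H(Y)=H(U)=k,\qquad H(K)=H(L)=H(M)=H(N)=2k-1 .
\end{equation}
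We have $K=M-C=N-B$. Each of the triples $(K,L,M)$ and $(K,M,N)$ determines $A$ and
$B$, and hence $X$ and $Y$. Therefore
\begin{equation}\label{eq:values2}
H(K|CM)=H(K|BN)=H(XY|KLM)=H(XY|KMN)=0 .
\end{equation}
The triple $(C,L,N)$ carries the same information as $(X+Y,\,X-Y,\,a+b,\,N)$, and
the pair $(a+b,N)$ is independent of $(X,Y)$. The map $(x,y)\mapsto(x+y,x-y)$ on
$\Z_{2^k}^2$ has the two-element kernel $\{(0,0),(2^{k-1},2^{k-1})\}$. Hence
\begin{equation}\label{eq:values3}
H(XY|CLN)=1 .
\end{equation}
Substituting \eqref{eq:values1}--\eqref{eq:values3} gives
\begin{equation}\label{eq:violation}
\delta=0\qquad\text{and}\qquad\varrho=k-1>0 .
\end{equation}

\subsection{The quantum model}

It remains to let node $C$ recover $A+B$ from $U$. We use the correlations of the
state $\ket{\mathrm{GHZ}}=(\ket{000}+\ket{111})/\sqrt2$ found by Greenberger, Horne
and Zeilinger \cite{GHZ} and Mermin \cite{Mermin}. The way they reveal one binary
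digit of a sum is due to Buhrman, van Dam, H{\o}yer and Tapp \cite{BDHT}. Feeding
earlier digits into later measurements is the device of Griffiths and
Niu~\cite{GN}.

\begin{lemma}\label{lem:quantum}
The distribution $P_k$ has a quantum model of $\cG$ with
$\Lambda=\ket{\mathrm{GHZ}}^{\otimes(k-1)}$.
\end{lemma}

\begin{proof}
To \emph{measure a qubit at angle $\theta$} means to apply
$\operatorname{diag}(1,e^{i\theta})$ and then to measure in the basis
$(\ket0+(-1)^o\ket1)/\sqrt2$, with outcome $o\in\Z_2$. If the three qubits of a GHZ
state are measured at angles with sum $\Theta$, then the outcomes $(o_1,o_2,o_3)$
have probability
\begin{equation}\label{eq:ghz}
\tfrac1{16}\bigl|1+(-1)^{o_1+o_2+o_3}e^{i\Theta}\bigr|^2
=\tfrac18\bigl(1+(-1)^{o_1+o_2+o_3}\cos\Theta\bigr).
\end{equation}
In particular, $(o_1,o_2)$ is uniform for all angles. If $\Theta$ is $m$ half-turns
for an integer $m$, then $o_1+o_2+o_3=m$ in $\Z_2$ with certainty.

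Let the roots $X,Y,K$ be uniform, and represent $X$ and $Y$ by integers in
$[0,2^k)$. For $j=1,\dots,k-1$, node $A$ measures its qubit of the $j$th GHZ state
at an angle of $X/2^j$ half-turns and obtains $a_j$. Node $B$ measures at $Y/2^j$
half-turns and obtains $b_j$. They output $A=(X,a)$ and $B=(Y,b)$. By
\eqref{eq:ghz}, the pair $(a,b)$ is uniform and independent of $(X,Y,K)$. The nodes
$L,M,N,U$ apply the functions in the table.

Let $s_j\in[0,2^j)$ be the remainder of $X+Y$ modulo $2^j$. Node $C$ receives
$U=(s_1,a+b)$ and determines $s_2,\dots,s_k$ in turn. Knowing $s_j$, it measures its
qubit of the $j$th state at $-s_j/2^j$ half-turns and obtains $c_j$. The three
angles used on this state add up to $m_j=(X+Y-s_j)/2^j$ half-turns, and $m_j$ is an
integer. So $a_j+b_j+c_j$ is the parity of $m_j$. Node $C$ knows $a_j+b_j$ from $U$,
and can therefore compute
\[
s_{j+1}=s_j+2^j\,(m_j\bmod 2).
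\]
At the end it outputs $(s_k,a+b)=A+B$.
\end{proof}

\section{From the conditional to an unconditional inequality}\label{sec:lifting}

\subsection{Lagrange multipliers}

The argument through \eqref{eq:cond} excludes classical models which reproduce the
entropy vector of $P_k$ exactly. A linear inequality and a capacity bound also
require quantitative control of models with $\delta>0$. Adding multiples of the two
assumptions of \eqref{eq:cond} to $\Ing$ cannot provide it. Kaced and Romashchenko
\cite{KR} showed that \eqref{eq:cond} is \emph{essentially conditional}, which means
that no choice of multipliers gives a valid inequality.

Our defect, however, also controls the third statement $\D(K,M|L)=0$. With this
additional assumption all multipliers may be taken equal to one, by \eqref{eq:ZY}.
Together with \eqref{eq:scores}, this shows that every classical model satisfies
\[
0\le\Ing+\Sigma\le\delta-\varrho .
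\]
Collecting terms, $\delta-\varrho$ is exactly the right-hand side of
\eqref{eq:main} minus its left-hand side. This proves part~(i) of the theorem.
Part~(ii) follows from Lemma~\ref{lem:quantum} and \eqref{eq:violation}, since a
homogeneous linear inequality passes to the closed convex cone generated by the
vectors which satisfy it.

\subsection{The capacity of the network}

For the entanglement-assisted code, identify the messages $X,Y$ with elements of
$\Z_{2^k}$ and $K$ with an element of $G$. Run the protocol of
Lemma~\ref{lem:quantum}, and let $J$ be the most significant binary digit of $X$.
Every output has the prescribed length. The first four receivers decode as in the
derivation of \eqref{eq:values2}. The fifth computes $C+L-N=2A=(2X,0)$, which gives
the $k-1$ lower digits of $X$. With $J$ it obtains $X$, and with $C$ it then obtains
$Y$. There is no error for any choice of messages.

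Now consider a sequence of classical codes with rates $(r_X,r_Y,r_K)$ and vanishing
error. For each $n$, fix a value of the common randomness for which the error
probability is at most its average. The resulting deterministic code is a
classical model of $\cG$ with constant $\Lambda$. The capacities give
\[
H(L),\,H(M),\,H(N)\le(2k-1)n,\qquad H(U)\le kn,\qquad H(J)\le n .
\]
By Fano's inequality the four conditional entropies in \eqref{eq:values2} are
$o(n)$, and
\[
H(XY|CLN)\le H(J)+H(XY|CJLN)\le n+o(n).
\]
Inserting these bounds into \eqref{eq:main}, dividing by $n$ and letting
$n\to\infty$, we obtain
\[
2r_X+2r_Y+5r_K\le5(2k-1)+3k+1=13k-4 .
\]
At $(k,k,2k-1)$ the left-hand side equals $14k-5$. This proves part~(iii) and
completes the proof of the theorem.

\section{Remarks}\label{sec:remarks}

\noindent(1) The use of \eqref{eq:ZY} to bound the capacity of a network goes back to
the V\'amos network of Dougherty, Freiling and Zeger \cite{DFZ07}. The contrast
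between groups in which $A+B=A-B$ and groups in which this fails underlies their
earlier separation of linear from non-linear codes \cite{DFZ05}. Here entanglement
links the two kinds of group: it converts a sum in $\Z_2^k$ into a sum in
$\Z_{2^k}$ without loss of rate.

\medskip\noindent(2) Inequality \eqref{eq:main} does not follow from the Shannon
inequalities and the constraints of $\cG$. Let $f$ be the rank function of the Fano
plane with lines $XYC$, $KLX$, $MNX$, $LMY$, $KNY$, $KMC$, $LNC$. Start with the
polymatroid which equals $kf(S)+k-1$ if $S$ meets $\{K,L,M,N\}$ and $kf(S)$
otherwise. Raise its values on $LN$ and $LNC$ by $k-1$. Monotonicity is preserved.
The only elementary differences which decrease are
\[
\D(L,N|\emptyset)=k-1,\qquad\D(L,N|C)=2k-1,\qquad\D(i,j|LN)=\D(i,j|LNC)=k,
\]
with $i,j\notin\{L,N,C\}$, and each drops by $k-1$. So the result is a polymatroid.
Add $A,B,U$ as elements parallel to $X,Y,C$, respectively. Now the roots are
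independent, every other node is determined by its observed parents, and
\eqref{eq:values1}--\eqref{eq:values3} hold. Thus \eqref{eq:main} is violated.

\medskip\noindent(3) The violation tolerates noise. Take $k=2$ and replace the GHZ
state by the maximally mixed state with probability $\nu$. Then $C=A+B+(2E,0)$,
where $E$ is a bit independent of $(A,B,K)$ which equals $1$ with probability
$\nu/2$. The only terms of \eqref{eq:main} which change are $H(K|CM)=H(E)$ and
$H(XY|CLN)=1+H(E)$. The inequality is still violated if $H(E)<1/4$, in particular
for $\nu\le0.08$.

\medskip\noindent(4) Bipartite entanglement suffices for a capacity advantage. Add to
$\cN_k$ a node without inputs, with a link of capacity $2(k-1)$ to each of $A,B,C$.
If it shares $k-1$ EPR pairs with each of them, it can prepare the GHZ states and
distribute them by teleportation. In a classical code the new links carry only
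randomness which is independent of the messages, so the bound in (iii) is
unchanged.

\medskip\noindent(5) We have not determined the classical capacity region of $\cN_k$,
nor the least number of observed nodes needed for a separation. Our argument does
not decide whether the triangle structure studied in \cite{CMG,WC18} admits one. It
also leaves open whether entanglement can raise the capacity of noiseless networks
by an unbounded factor.

\begin{thebibliography}{99}

\bibitem{Boege} T.~Boege, \emph{No eleventh conditional Ingleton inequality},
arXiv:2204.03971 (2022).

\bibitem{BC} S.~L. Braunstein and C.~M. Caves, \emph{Information-theoretic Bell
inequalities}, Phys. Rev. Lett. 61 (1988), 662.

\bibitem{BDHT} H.~Buhrman, W.~van Dam, P.~H{\o}yer and A.~Tapp, \emph{Multiparty
quantum communication complexity}, Phys. Rev. A 60 (1999), 2737.

\bibitem{CMG} R.~Chaves, C.~Majenz and D.~Gross, \emph{Information-theoretic
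implications of quantum causal structures}, Nat. Commun. 6 (2015), 5766.

\bibitem{DFZ05} R.~Dougherty, C.~Freiling and K.~Zeger, \emph{Insufficiency of linear
coding in network information flow}, IEEE Trans. Inf. Theory 51 (2005), no.~8.

\bibitem{DFZ07} R.~Dougherty, C.~Freiling and K.~Zeger, \emph{Networks, matroids, and
non-Shannon information inequalities}, IEEE Trans. Inf. Theory 53 (2007), no.~6.

\bibitem{Fanizza} M.~Fanizza, \emph{Quantum entropies violate classical entropy
inequalities without entanglement}, arXiv:2612.06097 (2026).

\bibitem{GHZ} D.~M. Greenberger, M.~A. Horne and A.~Zeilinger, \emph{Going beyond
Bell's theorem}, in: Bell's Theorem, Quantum Theory and Conceptions of the Universe,
Kluwer, 1989.

\bibitem{GN} R.~B. Griffiths and C.-S. Niu, \emph{Semiclassical Fourier transform for
quantum computation}, Phys. Rev. Lett. 76 (1996), 3228.

\bibitem{HLP} J.~Henson, R.~Lal and M.~F. Pusey, \emph{Theory-independent limits on
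correlations from generalized Bayesian networks}, New J. Phys. 16 (2014), 113043.

\bibitem{KR} T.~Kaced and A.~Romashchenko, \emph{Conditional information inequalities
for entropic and almost entropic points}, IEEE Trans. Inf. Theory 59 (2013), no.~11.

\bibitem{LALS} F.~Leditzky, M.~A. Alhejji, J.~Levin and G.~Smith, \emph{Playing games
with multiple access channels}, Nat. Commun. 11 (2020), 1497.

\bibitem{LOW} D.~Leung, J.~Oppenheim and A.~Winter, \emph{Quantum network
communication: the butterfly and beyond}, IEEE Trans. Inf. Theory 56 (2010), no.~7.

\bibitem{Matus} F.~Mat\'u\v{s}, \emph{Conditional independences among four random
variables III: final conclusion}, Combin. Probab. Comput. 8 (1999), 269--276.

\bibitem{Mermin} N.~D. Mermin, \emph{Extreme quantum entanglement in a superposition
of macroscopically distinct states}, Phys. Rev. Lett. 65 (1990), 1838.

\bibitem{QS} Y.~Quek and P.~W. Shor, \emph{Quantum and superquantum enhancements to
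two-sender, two-receiver channels}, Phys. Rev. A 95 (2017), 052329.

\bibitem{Studeny} M.~Studen\'y, \emph{Conditional independence structures over four
discrete random variables revisited: conditional Ingleton inequalities}, IEEE Trans.
Inf. Theory 67 (2021), no.~11.

\bibitem{Sun} H.~Sun, \emph{Which classical entropy inequalities hold for quantum
states? A five-party counterexample and the pure Gaussian cone}, arXiv:2612.03820
(2026).

\bibitem{WC16} M.~Weilenmann and R.~Colbeck, \emph{Inability of the entropy vector
method to certify nonclassicality in linelike causal structures}, Phys. Rev. A 94
(2016), 042112.

\bibitem{WC17} M.~Weilenmann and R.~Colbeck, \emph{Analysing causal structures with
entropy}, Proc. R. Soc. A 473 (2017), 20170483.

\bibitem{WC18} M.~Weilenmann and R.~Colbeck, \emph{Non-Shannon inequalities in the
entropy vector approach to causal structures}, Quantum 2 (2018), 57.

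\bibitem{ZY} Z.~Zhang and R.~W. Yeung, \emph{On characterization of entropy function
via information inequalities}, IEEE Trans. Inf. Theory 44 (1998), 1440--1452.

\end{thebibliography}

\end{document}
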